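\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\F{{\mathbb F}}
\def\A{{\mathbb A}}
\def\K{{\mathbb K}}
\def\m{{\mathfrak m}}
\def\cB{{\mathcal B}}
\def\cC{{\mathcal C}}
\def\cN{{\mathcal N}}
\def\eps{{\varepsilon}}
\def\Tr{\operatorname{Tr}}
\def\ev{{\mathrm e}}
\def\od{{\mathrm o}}

\begin{document}

\title[Sums of badly approximable algebraic power series]{Every algebraic power series over a finite field is the sum of two badly approximable algebraic power series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $q \ge 3$ be a prime power. We prove that every algebraic power series in $\F_q((z^{-1}))$ is the sum of two algebraic power series all of whose partial quotients have degree $1$. For $q=2$ the same holds with partial quotients of degree at most $2$, and this is best possible. More generally, under a necessary non-degeneracy condition, algebraic points with badly approximable coordinates are dense on plane algebraic curves. We also treat varieties of dimension at least $n/2$ in $n$-space.
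\end{abstract}

\maketitle

\section{Introduction}\label{intro}

An irrational real number is {\it badly approximable} if its partial quotients are bounded. In 1947, Hall \cite{Hall} proved that every real number is the sum of an integer and two continued fractions with partial quotients at most $4$. Nobody expects the two summands to be algebraic when their sum is, since quadratic irrationals are believed to be the only badly approximable algebraic numbers.

Let $q$ be a power of a prime $p$. An irrational power series in $\F_q((z^{-1}))$ is badly approximable if the degrees of its partial quotients are bounded. Mahler \cite{Mah} found algebraic power series which are extremely well approximable. In 1976, Baum and Sweet \cite{BS76} found a badly approximable cubic one over $\F_2$, and a year later \cite{BS77} they described all the power series over $\F_2$ whose partial quotients have degree $1$. Since then, a central problem has been to understand which algebraic equations are compatible with bounded partial quotients.

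Mills and Robbins \cite{MR} gave non-quadratic examples in every odd characteristic, and large families were built by Lasjaunias and Yao \cite{LY}. These series are {\it hyperquadratic}, that is, $\xi$ is the image of $\xi^{p^s}$, for some $s \ge 1$, under a linear fractional transformation defined over $\F_q(z)$. Lasjaunias and Yao asked whether there are other examples in odd characteristic.

A second line of work starts from the partial quotients. Bugeaud and Han \cite{BH}, confirming a conjecture of Hu and Han \cite{HH}, proved that the Thue--Morse continued fractions in characteristic $2$ are algebraic of degree $4$. Other automatic sequences with a similar property were found by Hu and Lasjaunias \cite{HL} and by Hu \cite{Hu}. Very recently, Hu and Kalinin \cite{HK} showed that only automatic sequences, subject to further restrictions, can give a continued fraction which is algebraic when the letters are independent indeterminates.

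These works may suggest that a badly approximable algebraic power series must satisfy an equation of a very special kind. We show that these series are in fact so abundant that Hall's theorem holds {\it inside the field of algebraic power series}, with the best possible bound for the degrees of the partial quotients. An analogue of Hall's theorem for arbitrary power series was obtained by Gayfulin and Nesharim \cite{GN}. They choose the coefficients of the summands one after the other, a procedure which gives no information on algebraicity.

Section \ref{Res} contains the statements. Our tool is introduced in Section \ref{circles}, and the proofs occupy Sections \ref{proofmain} to \ref{prooffield}. The last section gives an example and describes the limits of the method.

\section{Results}\label{Res}

Put $k = \F_q(z)$ and $\K = \F_q((z^{-1}))$, with the absolute value given by $|z| = q$. Let $\m$ be the set of $t$ in $\K$ with $|t|<1$, and let $\A$ be the field of elements of $\K$ algebraic over $k$. An irrational power series $[a_0; a_1, a_2, \ldots]$ is called {\it flat} if $\deg a_i = 1$ for all $i \ge 1$, and {\it ultimately flat} if this holds for all large $i$. For $\xi$ in $\K$, we write $\xi'$ for its derivative and $\bar\xi$ for $\xi(-z)$.

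\begin{theorem}\label{mainth}
Let $\xi$ in $\F_q((z^{-1}))$ be algebraic of degree $d \ge 1$.
\begin{enumerate}
\item If $q \ge 3$, then $\xi = \xi_1 + \xi_2$, where $\xi_1$ and $\xi_2$ are algebraic and flat.
\item If $q=2$, then $\xi = \xi_1+\xi_2$, where $\xi_1$ and $\xi_2$ are algebraic and irrational, $\xi_1$ is flat, and the partial quotients of $\xi_2$ have degree at most $2$.
\end{enumerate}
The two summands lie in an extension of degree at most $2$ of $k(\xi)$ if $q$ is even, and of $k(\xi, \bar\xi)$ if $q$ is odd. Their degrees are thus at most $2d$ and $2d^2$, respectively.
\end{theorem}

\noindent {\it Remark.} Over $\F_2$, the coefficient of $z^{-1}$ in a flat series is $1$. Hence $z^{-1}$ is not a sum of two flat series, and the exception in (2) cannot be avoided.

\medskip

The series $\sum_{i \ge 1} t_i z^{-i}$ is flat precisely when all the Hankel determinants $\det (t_{i+j-1})_{1 \le i, j \le n}$ are non-zero; see \cite{AHN}. By Christol's theorem \cite{Chr}, it is algebraic precisely when $(t_i)$ is $p$-automatic. This gives the following restatement.

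\begin{corollary}
If $q \ge 3$, then every $p$-automatic sequence over $\F_q$ is the sum of two $p$-automatic sequences none of whose Hankel determinants vanishes.
\end{corollary}

The line $X+Y=\xi$ can be replaced by an algebraic curve, at the cost of finitely many partial quotients.

\begin{theorem}\label{curve}
Let $q \ge 3$. Let $F$ be in $\A[X,Y]$ and let $(x_0,y_0)$ in $\K^2$ be a zero of $F$ at which neither partial derivative of $F$ vanishes. Then every neighbourhood of $(x_0,y_0)$ contains a zero of $F$ whose two coordinates are algebraic and ultimately flat.
\end{theorem}

For instance, if $q \ge 3$, every non-zero algebraic power series is a product of two ultimately flat algebraic power series. The theorem also applies to the Fermat curves $X^n+Y^n=1$ with $p \nmid n$.

If we only ask for bounded degrees, then we can treat every $q$ and several equations at once. The next statement is an algebraic counterpart of Davenport's theorem \cite{Dav} on real numbers at which several given functions take badly approximable values.

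\begin{theorem}\label{variety}
Let $q$ be arbitrary. Let $F_1, \ldots, F_r$ be in $\A[X_1, \ldots, X_n]$ and let $\mathbf x$ in $\K^n$ be a common zero. Assume that the Jacobian matrix of $F_1, \ldots, F_r$ at $\mathbf x$ has two disjoint sets of $r$ linearly independent columns. Then every neighbourhood of $\mathbf x$ contains a common zero of $F_1, \ldots, F_r$ whose $n$ coordinates are algebraic and badly approximable.
\end{theorem}

Finally, one flat series is enough to generate any given finite set of algebraic series.

\begin{theorem}\label{field}
Let $L \subset \K$ be an extension of $k$ of finite degree $d$. There is a flat algebraic power series $t$ with $L \subset k(t)$. Its degree is at most $2d$ if $q$ is even, and at most $2d^2$ if $q$ is odd.
\end{theorem}

\begin{corollary}\label{galois}
For every $q$, every symmetric group is a quotient of the Galois group of the minimal polynomial of a flat algebraic power series. Infinitely many flat algebraic power series are not hyperquadratic.
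\end{corollary}

Let us describe the method. We regard $\K$ as a plane over $\F_q((z^{-2}))$ and draw in it arcs of conics, which we call circles. They are defined over $\F_q(z^2)$ and have no rational point, so a Liouville-type argument shows that all their points are flat. A circle imposes one condition on two coordinates. An algebraic relation between two series therefore leaves exactly enough freedom to put each of them on a circle. We prove that the circles can always be chosen so that the resulting system has a non-degenerate solution in $\K$, and such a solution is algebraic.

The use of conics without rational points has earlier sources. For $q=2$, our circles are given by the equation of Baum and Sweet \cite{BS77}, which is also the Riccati equation of \cite[Proposition 2.4]{BH} for the letters $z$ and $z+1$. See Lauder \cite{Lau} for extensions of \cite{BS77} in characteristic $2$. For odd $q$, the circles are modelled on the circles of badly approximable complex numbers of Bosma and Gruenewald \cite{BG} and Hines \cite{Hin}.

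\section{Circles of flat power series}\label{circles}

We write $O(z^{-n})$ for a series of absolute value at most $q^{-n}$, and $t_i$ for the coefficient of $z^{-i}$ in $t$. Recall that $\xi$ is irrational with all its partial quotients $a_1, a_2, \ldots$ of degree at most $r$ if and only if
\begin{equation}\label{bad}
|Q\xi - P| \ge q^{-r} |Q|^{-1} \quad \hbox{for all $P, Q$ in $\F_q[z]$ with $Q \ne 0$.}
\end{equation}
In particular, $\alpha \xi + \beta$ is badly approximable whenever $\xi$ is, for $\alpha \neq 0$ and $\beta$ in $k$.

Put $k_0 = \F_q(z^2)$, $\K_0 = \F_q((z^{-2}))$ and $\A_0 = \A \cap \K_0$. Every $t$ in $\K$ can be written uniquely as
$$
t = t^\ev + z\, t^\od, \qquad t^\ev, t^\od \in \K_0 .
$$
We call $t^\ev$ and $t^\od$ the components of $t$. Set $t^* = \bar t$ if $q$ is odd, and $t^* = t'$ if $q$ is even. Then $t^\od = (t - t^*)/(2z)$ in the first case and $t^\od = t^*$ in the second, so that
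\begin{equation}\label{comp}
k(t, t^*) = k(t^\ev, t^\od).
\end{equation}

Since $\K/k$ is separable, so is $\A/k$, and likewise $\A_0/k_0$. Hence $t'$ is in $k(t)$ for $t$ in $\A$. Moreover, $\bar t$ is algebraic of the same degree as $t$. Thus $t$ is in $\A$ if and only if its components are in $\A_0$.

We shall use the following classical criterion; see \cite[Chapter VIII, \S 5]{Lang}.

\begin{lemma}\label{jac}
If $u$ in $\K_0^n$ is a common zero of $n$ polynomials with coefficients in $\A_0$, whose Jacobian determinant does not vanish at $u$, then $u$ is in $\A_0^n$.
\end{lemma}

A triple $\tau = (\tau_1,\tau_2,\tau_3)$ in $\F_q^3$ is called {\it admissible} if $\tau_1$ and
$$
H(\tau) = \tau_1\tau_3 - \tau_2^2
$$
are non-zero. Let $\cB(\tau)$ be the set of $t$ in $\m$ with $(t_1,t_2,t_3) = \tau$. With $\Tr$ denoting the trace from $\F_q$ to $\F_2$, put
$$
\Gamma(\tau) =
\begin{cases}
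\{ c \in \F_q : (c\tau_1 - 2\tau_2)^2 + 2H(\tau) \hbox{ is not a square} \} & \hbox{if $q$ is odd,} \\
\{ c \in \F_q^\times : \Tr \bigl( H(\tau)/(c\tau_1)^2 \bigr) = 1 \} & \hbox{if $q$ is even.}
\end{cases}
$$

\begin{lemma}\label{count}
Let $\tau$ be admissible. Then $\Gamma(\tau)$ is not empty. It has at least two elements, unless $q=2$, or $q=3$ and $H(\tau)=1$. In the last case, $\Gamma(\tau) = \{-\tau_2/\tau_1\}$.
\end{lemma}

\begin{proof}
If $q$ is even, $\Gamma(\tau)$ has $q/2$ elements. If $q$ is odd, let $\chi$ be the quadratic character. For $a \neq 0$ we have $\sum_x \chi(x^2+a) = -1$, so $\Gamma(\tau)$ has $(q - \chi(-2H(\tau)))/2$ elements. Finally, in $\F_3$, the element $x^2+2$ is a non-square only for $x=0$.
\end{proof}

\begin{definition}
Let $\tau$ be admissible, let $c$ be in $\Gamma(\tau)$, and write $b = \tau_1$. If $q$ is odd, put $f = cb - \tau_2$, $e = (2b\tau_3 - \tau_2^2 - 2f\tau_2)/b^2$ and
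$$
\Phi(t) = -\frac{1}{2b} \bigl( (z^2 - e)\, t \bar t + f (t + \bar t) + b^2 \bigr).
$$
If $q$ is even, put $e = (\tau_3 + c\tau_2)/b^2$ and
$$
\Phi(t) = \bigl( z(z+c)\, t \bigr)' + e t^2 + b .
$$
The circle $\cC(\tau,c)$ is the set of $t$ in $\cB(\tau)$ with $\Phi(t) = 0$.
\end{definition}

In both cases, $\Phi(t)$ is a polynomial of degree at most $2$ in $t^\ev$ and $t^\od$ with coefficients in $k_0$. Indeed, $t \bar t = (t^\ev)^2 - z^2 (t^\od)^2$ for odd $q$, while for even $q$
$$
(z(z+c)t)' = c\, t^\ev + z^2 t^\od, \qquad t^2 = (t^\ev)^2 + z^2 (t^\od)^2 .
$$
In particular, $\Phi$ takes its values in $\K_0$. We denote by $d\Phi_t \colon \K \to \K_0$ its differential at $t$, which is $\K_0$-linear. For $t$ in $\cB(\tau)$, the equation $\Phi(t)=0$ is equivalent to
\begin{equation}\label{solved}
t^* = - \frac{ft + b^2}{(z^2-e)t + f} \quad \hbox{($q$ odd)}, \qquad
t^* = \frac{et^2 + ct + b}{z(z+c)} \quad \hbox{($q$ even)}.
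\end{equation}
The first denominator has absolute value $q$, hence is non-zero.

\begin{lemma}\label{var}
Let $t$ be in $\cB(\tau)$.
\begin{enumerate}
\item We have $\Phi(t) = O(z^{-4})$.
\item Let $j \ge 2$ and $\delta = x z^{-2j} + y z^{-2j-1} + O(z^{-2j-2})$, with $x, y$ in $\F_q$. Then $\Phi(t+\delta) - \Phi(t)$ and $d\Phi_t(\delta)$ are both equal to
$$
(y - cx) z^{-2j} + O(z^{-2j-2}).
$$
\item For every $\theta = \tau_2 z^{-2} + O(z^{-4})$ in $\K_0$, there is exactly one $u$ in $\cC(\tau,c)$ with $u^\ev = \theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $q$ be odd. Since $t \bar t = -b^2 z^{-2} + (\tau_2^2 - 2b\tau_3) z^{-4} + O(z^{-6})$, we have
$$
-2b\, \Phi(t) = (\tau_2^2 - 2b\tau_3 + eb^2 + 2f\tau_2) z^{-2} + O(z^{-4}),
$$
and (1) follows from the choice of $e$. Furthermore,
\begin{align*}
-2b\, d\Phi_t(\delta) &= (z^2-e)(t\bar\delta + \bar t \delta) + f(\delta + \bar\delta) \\
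&= 2(\tau_2 x - by + fx) z^{-2j} + O(z^{-2j-2}),
\end{align*}
and $\tau_2 + f = cb$. The quadratic term $(z^2-e)\delta\bar\delta$ is $O(z^{2-4j})$, hence $O(z^{-2j-2})$. This proves (2).

If $q$ is even, then (1) and (2) can be read off from the expansion
$$
\Phi(t) = (t_1 + b) + \sum_{i \ge 1} (t_{2i+1} + c\, t_{2i} + e\, t_i^2) z^{-2i}.
$$

In both cases, (2) with $x=0$ shows that, once $u^\ev$ is fixed, the equation $\Phi(u)=0$ determines $u_5, u_7, \ldots$ successively. This gives (3).
\end{proof}

\begin{proposition}\label{flat}
Every element of $\cC(\tau,c)$ is flat.
\end{proposition}

\begin{proof}
Let $P$ and $Q \neq 0$ be coprime polynomials. We first show that
\begin{equation}\label{liouv}
|\Phi(P/Q)| \ge |Q|^{-2}.
\end{equation}

If $q$ is odd, then $h = -2b\, Q \bar Q\, \Phi(P/Q)$ is a polynomial. With $R = (z^2-e)P + fQ$ and $\nu = e + f^2/b^2$, we have
$$
(z^2-e) h = R \bar R + b^2 (z^2 - \nu) Q \bar Q .
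$$
Now $b^2\nu = (cb - 2\tau_2)^2 + 2H(\tau)$ is not a square, so $z^2-\nu$ is irreducible. This polynomial is invariant under $z \mapsto -z$. Its exponent is therefore odd in the second term, and even in $R \bar R$ if $R \neq 0$. Hence $h \ne 0$.

If $q$ is even, then $h = Q^2 \Phi(P/Q) = (z(z+c)PQ)' + eP^2 + bQ^2$ is a polynomial, and
$$
h(0) = e P(0)^2 + c P(0) Q(0) + b Q(0)^2 .
$$
Since $\Tr (x) = \Tr (x^2)$, we have
$$
\Tr \Bigl( \frac{eb}{c^2} \Bigr) = \Tr \Bigl( \frac{\tau_3}{bc^2} + \frac{\tau_2^2}{b^2c^2} \Bigr) = \Tr \Bigl( \frac{H(\tau)}{(cb)^2} \Bigr) = 1 .
$$
The form $eX^2 + cXY + bY^2$ thus has no non-trivial zero over $\F_q$, and again $h \neq 0$. This proves \eqref{liouv}.

Let $t$ be in $\cC(\tau,c)$ and put $\delta = P/Q - t$. If $|\delta| < 1$, the definition of $\Phi$ gives
$$
|\Phi(P/Q)| = |\Phi(t+\delta) - \Phi(t)| \le q |\delta| .
$$
Hence $|\delta| \ge q^{-1} |Q|^{-2}$, and this is also true if $|\delta| \ge 1$. We conclude by \eqref{bad}.
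\end{proof}

\section{Proof of Theorem \ref{mainth}}\label{proofmain}

We work in a setting which also covers Theorem \ref{curve}.

\begin{definition}
Let $\mu = \mu_0 + \mu_1 z^{-1} + O(z^{-2})$, with $\mu_0, \mu_1$ in $\F_q$. A map $G \colon \m \to \m$ has slope $\mu$ if
\begin{equation}\label{slope}
|G(t) - G(u) - \mu (t-u)| \le q^{-2} |t-u|, \qquad t, u \in \m .
\end{equation}
Such a map is called suitable if one of the following holds:
\begin{enumerate}
\item[(i)] $q \ge 3$ and $|\mu| = 1$;
\item[(ii)] $|\mu| = |G(0)| = q^{-1}$.
\end{enumerate}
\end{definition}

First, we choose two circles in a transversal position.

\begin{proposition}\label{choice}
Let $G$ be suitable. There are admissible triples $\tau, \sigma$ and elements $c$ of $\Gamma(\tau)$ and $\tilde c$ of $\Gamma(\sigma)$ such that $G(\cB(\tau)) \subset \cB(\sigma)$ and
\begin{equation}\label{trans}
\mu_1 + \mu_0 (c - \tilde c) \neq 0 .
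\end{equation}
\end{proposition}

\begin{proof}
Put $s = G(t)$ and $t_0=0$. By \eqref{slope}, for $i \ge 1$, the element $s_i - \mu_0 t_i - \mu_1 t_{i-1}$ depends only on $t_1, \ldots, t_{i-2}$. In particular, $\sigma = (s_1,s_2,s_3)$ is a function of $\tau = (t_1,t_2,t_3)$.

In case (ii), we have $\mu_0 = 0$ and $\mu_1 \ne 0$, and $\sigma_1$ is a non-zero constant. Take $\tau_1 \neq 0$, which determines $\sigma_2$. Then choose $\tau_2$ such that $H(\sigma) \ne 0$, and $\tau_3$ such that $H(\tau) \neq 0$. Condition \eqref{trans} holds for all $c$ and $\tilde c$.

In case (i), since $q \ge 3$, we can choose $\tau_1$ with $\tau_1\sigma_1 \ne 0$. For any $\tau_2$, both $H(\tau)$ and $H(\sigma)$ are affine functions of $\tau_3$, with non-zero leading coefficients $\tau_1$ and $\mu_0\sigma_1$. Hence some $\tau_3$ makes both triples admissible. If one of $\Gamma(\tau)$ and $\Gamma(\sigma)$ has two elements or more, then we can satisfy \eqref{trans}. By Lemma \ref{count}, only $q=3$ requires more care.

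Let $q=3$. If $\tau_1 = \mu_0\sigma_1$, then $H(\sigma) - H(\tau)$ does not depend on $\tau_3$. According to its value, we choose $\tau_3$ so that $(H(\tau), H(\sigma))$ is $(-1,-1)$, $(1,-1)$ or $(-1,1)$. One of the two sets then has two elements.

If $\tau_1 \ne \mu_0\sigma_1$, then $1/\tau_1 \neq \mu_0/\sigma_1$, because these three elements are $\pm 1$. We can thus choose $\tau_2$ such that
$$
\mu_1 + \mu_0 \Bigl( \frac{\sigma_2}{\sigma_1} - \frac{\tau_2}{\tau_1} \Bigr) \neq 0,
$$
and then $\tau_3$ such that both triples are admissible. If $\Gamma(\tau)$ and $\Gamma(\sigma)$ are both singletons, then this inequality is \eqref{trans}, by Lemma \ref{count}.
\end{proof}

\begin{proposition}\label{meet}
With the notation of Proposition \ref{choice}, there is exactly one $t$ in $\cC(\tau,c)$ such that $s=G(t)$ is in $\cC(\sigma, \tilde c)$.

Assume, moreover, that some $F$ in $\A[X,Y]$ vanishes on the graph of $G$, while $\partial F/\partial Y$ vanishes nowhere on it. Then $t$ and $s$ are algebraic.
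\end{proposition}

\begin{proof}
Let $\Phi$ and $\Psi$ be the maps defining the two circles. For $j \ge 2$, put
$$
S_j = \{ t \in \cB(\tau) : \Phi(t) = O(z^{-2j}), \ \Psi(G(t)) = O(z^{-2j}) \}.
$$
We show by induction that $S_j$ is a closed ball of radius $q^{-2j}$. By Lemma \ref{var} (1), we have $S_2 = \cB(\tau)$. Assume the claim for $j$, fix $u$ in $S_j$, and write an arbitrary element of $S_j$ as
$$
t = u + x z^{-2j} + y z^{-2j-1} + O(z^{-2j-2}).
$$
By \eqref{slope},
$$
G(t) = G(u) + \mu_0 x z^{-2j} + (\mu_0 y + \mu_1 x) z^{-2j-1} + O(z^{-2j-2}).
$$
By Lemma \ref{var} (2), the coefficients of $z^{-2j}$ in $\Phi(t) - \Phi(u)$ and in $\Psi(G(t)) - \Psi(G(u))$ are
\begin{equation}\label{forms}
y - cx \quad \hbox{and} \quad \mu_0 y + (\mu_1 - \tilde c \mu_0) x .
\end{equation}
These linear forms are independent, by \eqref{trans}. Since $\Phi$ and $\Psi$ take their values in $\K_0$, we see that $t$ is in $S_{j+1}$ for exactly one value of the pair $(x,y)$. This completes the induction. The nested balls $S_j$ have a single common point $t$, which proves the first assertion.

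For the second assertion, let $\kappa$ be the value of $-(\partial F/\partial X)/(\partial F/\partial Y)$ at $(t,s)$. Taylor's formula shows that $\kappa$ is the derivative of $G$ at $t$, so $\kappa = \mu + O(z^{-2})$. The four components of $t$ and $s$ satisfy four polynomial equations over $\A_0$, namely
$$
\Phi(t) = 0, \quad \Psi(s) = 0, \quad F(t,s)^\ev = 0, \quad F(t,s)^\od = 0 .
$$
The kernel of the Jacobian matrix consists of the pairs $(\delta, \kappa\delta)$ in $\K^2$ with $d\Phi_t(\delta) = d\Psi_s(\kappa\delta) = 0$. Suppose that $\delta \ne 0$. After multiplication by a power of $z^2$, we have $\delta = xz^{-4} + yz^{-5} + O(z^{-6})$ with $(x,y) \neq (0,0)$. By Lemma \ref{var} (2), both forms \eqref{forms} vanish at $(x,y)$, a contradiction. The Jacobian matrix is therefore invertible, and Lemma \ref{jac} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainth}]
Adding a polynomial to a summand does not change its partial quotients $a_1, a_2, \ldots$, so we may assume that $\xi$ is in $\m$.

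If $q \ge 3$, the map $G(t) = \xi - t$ satisfies (i). Let $t$ and $s$ be given by Proposition \ref{meet}. They are algebraic, they are flat by Proposition \ref{flat}, and $\xi = t+s$.

If $q=2$, the map $G(t) = (1 + \xi + t)/z$ satisfies (ii). We get flat algebraic series $t$ and $s$ with $\xi = t + (1+zs)$. By \eqref{bad}, applied to $s$ with $zQ$ in place of $Q$, the partial quotients of $1+zs$ have degree at most $2$.

It remains to bound the degrees. Put $E = k(\xi, \xi^*)$. This field is $k(\xi)$ if $q$ is even, and $k(\xi,\bar\xi)$ if $q$ is odd. Let $u$ be in $\cB(\tau)$. Since $G$ is affine, \eqref{solved} shows that the conditions $u \in \cC(\tau,c)$ and $G(u) \in \cC(\sigma,\tilde c)$ take the form
$$
u^* = R_1(u) \quad \hbox{and} \quad u^* = R_2(u),
$$
with $R_1, R_2$ in $E(X)$. For odd $q$, both are quotients of polynomials of degree at most $1$. For even $q$, both are polynomials of degree at most $2$.

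The first condition has infinitely many solutions, by Lemma \ref{var} (3), whereas the two conditions together have only one. Hence $R_1 \ne R_2$. The equation $R_1(t) = R_2(t)$ then shows that $t$ has degree at most $2$ over $E$.
\end{proof}

\section{Proofs of Theorems \ref{curve} and \ref{variety}}\label{proofcurve}

We use the implicit function theorem for analytic maps over a complete valued field; see \cite[Part II]{Serre}.

\begin{proof}[Proof of Theorem \ref{curve}]
We begin with two facts on continued fractions. Let $P/Q = [a_0; a_1, \ldots, a_\ell]$ with $\deg Q = n \geq 1$, and let $P_-/Q_-$ be the previous convergent. The map
$$
\varphi(t) = \frac{P + P_- t}{Q + Q_- t}
$$
sends $[0; b_1, b_2, \ldots]$ to $[a_0; a_1, \ldots, a_\ell, b_1, b_2, \ldots]$. For $t, u$ in $\m$,
\begin{equation}\label{cyl}
\varphi(t) - \varphi(u) = \frac{\pm (t-u)}{(Q+Q_-t)(Q+Q_-u)} = \pm \frac{t-u}{Q^2} \bigl( 1 + O(z^{-2}) \bigr).
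\end{equation}
The image $\varphi(\m)$ is a closed ball of radius $q^{-2n-1}$, which we call a cylinder of level $n$. Let $\cN_n$ be the union of the cylinders of level $n$.

For the Haar measure, the proportion of $\m$ on which the first partial quotient has degree $i$ is $(q-1)q^{-i}$. By \eqref{cyl}, on a given cylinder, the degrees of the following partial quotients are independent and have this geometric law. Equivalently, on a cylinder of level $n_0$, the events $\cN_n$ with $n > n_0$ are independent and have probability $1 - 1/q$. Every ball is, up to a null set, a countable disjoint union of cylinders. Thus, as $n$ tends to infinity, the proportions of a fixed ball lying in $\cN_n$ and in $\cN_n \cap \cN_{n+1}$ tend to $1-1/q$ and $(1-1/q)^2$, respectively.

Near $(x_0,y_0)$, the curve $F=0$ is the graph of an analytic function $g$. Its derivative $\lambda$ at $x_0$ is non-zero. Take a ball $U$ around $x_0$ so small that the graph over $U$ lies in the given neighbourhood, that $\partial F/\partial Y$ does not vanish on it, and that
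\begin{equation}\label{lin}
g(x) - g(\tilde x) = \lambda (x - \tilde x) \bigl( 1 + O(z^{-2}) \bigr), \qquad x, \tilde x \in U .
\end{equation}
Then $g$ maps $U$ bijectively onto a ball and preserves the normalized Haar measures.

Write $|\lambda| = q^{2h - \eps}$, where $h$ is an integer and $\eps$ is $0$ or $1$. Since $q \ge 3$,
$$
(1 - 1/q) + (1-1/q)^2 \ge 10/9 > 1 .
$$
Hence, for every large $n$, putting $m = n-h$, there is $x$ in $U \cap \cN_n$ with $g(x)$ in $\cN_m \cap \cN_{m+1}$. Let $\varphi(\m)$ be the cylinder of level $n$ containing $x$, and let $\psi(\m)$ be the cylinder of level $m$ containing $g(x)$. For large $n$, we have $\varphi(\m) \subset U$. The ball $g(\varphi(\m))$ has radius $q^{-2m-1-\eps}$ and contains $g(x)$, so it lies in $\psi(\m)$.

We can therefore define $G = \psi^{-1} \circ g \circ \varphi$ from $\m$ to $\m$. By \eqref{cyl} and \eqref{lin}, this map has a slope $\mu$ with $|\mu| = q^{-\eps}$. If $\eps = 0$, then it satisfies (i). If $\eps = 1$, then $G(\m)$ has diameter $q^{-2}$ and contains $\psi^{-1}(g(x))$. The latter series has absolute value $q^{-1}$, because $g(x)$ is in $\cN_{m+1}$. Thus $|G(0)| = q^{-1}$ and $G$ satisfies (ii).

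Clearing the denominators in $F(\varphi(X), \psi(Y))$ gives a polynomial as required in Proposition \ref{meet}. We get flat algebraic series $t$ and $s = G(t)$, and $(\varphi(t), \psi(s))$ is the desired zero of $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{variety}]
Write $F = (F_1, \ldots, F_r)$. Group the variables as $(X,Y,W)$, where $X$ and $Y$ correspond to the two given sets of columns, and write $\mathbf x = (x,y,w)$ accordingly. The $r \times r$ matrix
$$
N = - (\partial F/\partial Y)^{-1} (\partial F/\partial X),
$$
evaluated at $\mathbf x$, is invertible. The polynomial $\det (N^\ev + V N^\od)$ in the variable $V$ does not vanish at $V=z$. Hence it does not vanish at some $v$ in $k_0$. Put $\lambda = (v+z)^{-1}$. Since $(\lambda^{-1} N)^\od = N^\ev + vN^\od$ is invertible,
\begin{equation}\label{transv}
\delta \in \K_0^r \ \hbox{ and } \ \lambda^{-1} N \delta \in \K_0^r \quad \hbox{imply} \quad \delta = 0 .
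\end{equation}

Fix a circle $\cC(\tau,c)$, defined by $\Phi$, and an algebraic point $u$ on it. Such a point was found in the proof of Theorem \ref{mainth}. By Lemma \ref{var} (2), the kernel of $d\Phi_u$ is a line $\theta\K_0$. Consider the system
\begin{equation}\label{system}
F(\alpha + T, \ \beta + \lambda S, \ \omega) = 0, \qquad \Phi(T_i) = \Phi(S_i) = 0 \quad (1 \le i \le r),
\end{equation}
with unknowns $T, S$ in $\K^r$ and parameters $\alpha, \beta$ in $\K^r$ and $\omega$ in $\K^{n-2r}$. Taking components, we get $4r$ polynomial equations in $4r$ unknowns over $\K_0$.

Put $\mathbf u = (u, \ldots, u)$. For the parameters $(x - \mathbf u, \ y - \lambda \mathbf u, \ w)$, the system has the solution $T = S = \mathbf u$. The kernel of its Jacobian matrix consists of the pairs $(\theta\delta, \theta\eta)$ with $\delta, \eta$ in $\K_0^r$ and $\lambda\eta = N\delta$. By \eqref{transv}, this kernel is trivial. Consequently, for all nearby parameters, \eqref{system} has a solution close to $(\mathbf u, \mathbf u)$ with an invertible Jacobian matrix.

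As $k$ is dense in $\K$, we can take such parameters with $\alpha, \beta$ in $k^r$ and with the coordinates of $\omega$ in $u+k$. By Lemma \ref{jac}, the $T_i$ and $S_i$ are algebraic. They lie in the open set $\cB(\tau)$, hence on $\cC(\tau,c)$, so they are flat. All the coordinates of $(\alpha + T, \beta + \lambda S, \omega)$ are thus algebraic and badly approximable, and this point is as close to $\mathbf x$ as we wish.
\end{proof}

\section{Proofs of Theorem \ref{field} and Corollary \ref{galois}}\label{prooffield}

\begin{proof}[Proof of Theorem \ref{field}]
Let $E$ be $L$ if $q$ is even, and the compositum of $L$ and $\bar L$ if $q$ is odd. By \eqref{comp}, $E$ contains the components of its elements. Hence $E = E_0(z)$, where $E_0 = E \cap \K_0$ is a finite separable extension of $k_0$.

Fix a circle $\cC(\tau,c)$ and write $E_0 = k_0(\theta)$. After multiplying $\theta$ by a large power of $z^{-2}$ and adding $\tau_2 z^{-2}$, we may assume that $\theta = \tau_2 z^{-2} + O(z^{-4})$. By Lemma \ref{var} (3), there is $t$ in $\cC(\tau,c)$ with $t^\ev = \theta$. It is flat, by Proposition \ref{flat}.

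The relation $\Phi(t) = 0$ is a non-trivial equation of degree at most $2$ for $t^\od$ over $E_0$, so $[E(t):E] \le 2$. By \eqref{solved}, $t^*$ is in $k(t)$. Then \eqref{comp} shows that $k(t)$ contains $\theta$, and therefore $E$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{galois}]
Let $d \ge 2$. Take three finite places of $k$ of large degree. By weak approximation, there is a monic polynomial of degree $d$ over $k$ whose reductions at these places are squarefree, with factorization types $(d)$, $(1, d-1)$ and $(2,1,\ldots,1)$. We may also require it to be so close at infinity to a polynomial with $d$ distinct roots in $k$ that it has a root in $\K$. Its Galois group is the symmetric group $S_d$.

Let $L \subset \K$ be generated by such a root, and let $t$ be given by Theorem \ref{field}. The splitting field $M$ of $t$ contains the normal closure of $L$, so $S_d$ is a quotient of its Galois group. Since extensions of the field of constants are cyclic, $M \overline{\F}_q$ has degree at least $d!/2$ over $\overline{\F}_q(z)$.

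Suppose that $t$ is hyperquadratic. Its conjugates satisfy the same hyperquadratic equation. Hence the cross-ratio $\rho$ of any four of them satisfies $\rho^{p^s} = \rho$, and is a constant. The field $M \overline{\F}_q$ is then generated over $\overline{\F}_q(z)$ by at most three conjugates of $t$, which gives $d!/2 \le (2d^2)^3$. This is false for $d \ge 11$.
\end{proof}

\section{Concluding remarks}\label{conc}

\subsection{An example.}
Let $q=3$ and take Mahler's cubic series
$$
\xi = z^{-1} + z^{-3} + z^{-9} + \ldots,
$$
whose partial quotients have unbounded degrees. For $G(t)=\xi-t$, we can choose $\tau = (-1,1,0)$, $\sigma = (-1,-1,1)$, $c=0$ and $\tilde c=-1$ in Proposition \ref{choice}. With $D = z^2-1$, both circles then have the equation $D t\bar t - t - \bar t + 1 = 0$. Using $\bar\xi = -\xi$ to solve the system, we find the two series
$$
-\xi \pm \sqrt{ \frac{(D\xi+1)(D\xi^2-1)}{D(D\xi-1)} } .
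$$
Their sum is $\xi$, and all their partial quotients have degree $1$.

\subsection{Transcendental series.}
The first assertion of Proposition \ref{meet} and the final step in the proof of Theorem \ref{mainth} do not require $\xi$ to be algebraic. Thus every $\xi$ in $\K$ has a decomposition with the same bounds on the partial quotients, in which the summands lie in an extension of degree at most $2$ of $k(\xi,\xi^*)$.

\subsection{Limits of the method.}
Our results give no criterion for deciding whether a given algebraic power series is badly approximable. Nor do they tell when the partial quotients of the summands form an automatic sequence. Furthermore, each circle uses half of the freedom in one variable, which explains the restriction $n \ge 2r$ in Theorem \ref{variety}. The first case left open is that of space curves.

\begin{problem}
Consider a branch of an algebraic curve in $\K^3$, defined over $\A$, on which each coordinate is a local parameter. Does it contain an algebraic point whose three coordinates are badly approximable?
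\end{problem}

\end{document}
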